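\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\na{\nabla}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\ov{\overline}
\def\nt{\noindent}
\def\mc{\mathcal}
\def\mr{\mathrm}
\def\R{{\bf R}}
\def\H{{\bf H}}
\def\b{{\mr{b}}}
\def\vol{\mr{vol}}
\def\tr{\mr{tr}\,}

\begin{document}

\title{A transverse Yamabe theory for Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the transverse Yamabe problem, and its fully nonlinear versions, for every
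Riemannian foliation of codimension at least three without compact leaves on a closed manifold.
Tautness is not assumed, and the solution space is shown to be compact.
A single compact leaf can obstruct existence. For taut foliations with compact leaves
we prove an existence criterion in terms of leaf volumes.
\end{abstract}

\maketitle

\nt{\em Keywords}: Riemannian foliation, transverse Yamabe problem, $\si_k$-curvature,
pseudogroup, compact leaf, taut foliation.\\

\nt MSC (2020) - Primary: 53C12

\hspace{21mm} Secondary: 53C18, 35J60, 58H05

\section{Introduction}\label{int}

By the work of Yamabe, Trudinger, Aubin and Schoen, every conformal class on a closed manifold
contains a metric of constant scalar curvature, see Lee-Parker \cite{lp}.
The same question for the transverse metric of a Riemannian foliation is the
{\em transverse Yamabe problem}, studied by G. Wang and Y. Zhang \cite{wz}.
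They found an obstruction in codimension 2, and showed that it vanishes in higher codimensions
for minimal foliations. When all leaves are compact, the question is the Yamabe problem on an orbifold.
There Akutagawa-Botvinnik \cite{ab} and Akutagawa \cite{ak} obtained sufficient conditions,
and Viaclovsky \cite{v2} found examples with no solution.
For non-compact leaves, the existence results known to us are those which can be read off
from the equivariant theory of Hebey-Vaugon \cite{hv}, by suspending a group action.
(The papers \cite{ac,cfp} concern the scalar curvature of the ambient manifold, which is a different equation.)

A fully nonlinear version of the classical problem goes back to Viaclovsky \cite{v1}.
It asks for a conformal metric whose Schouten tensor has constant $\si_k$, the $k$-th elementary
symmetric function of the eigenvalues. On a closed $q$-manifold it was solved for $k=2$
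\cite{cgy,gew,stw}, for $k\geq q/2$ \cite{gv,ln}, and for locally conformally flat metrics \cite{gw,ll}.
The remaining range $2<k<q/2$ is not variational in general, and we know of no solution there for arbitrary metrics.

In this paper we treat both problems on foliations. Let $\mc F$ be a Riemannian foliation of
codimension $q\geq3$ on a closed connected manifold $M$, with transverse metric $g$ and transverse scalar curvature $R$.
One looks for a positive basic function $v$ and a constant $\la$ such that
\begin{equation}\label{yam}
-\frac{4(q-1)}{q-2}\De v+Rv=\la v^{\frac{q+2}{q-2}},
\end{equation}
where $\De$ is the trace of the transverse Hessian. The exponent is critical, as usual.
A second difficulty is special to foliations. Unless $\mc F$ is taut, integration by parts on $M$
leaves a mean curvature term which cannot be removed, so (\ref{yam}) is not the Euler-Lagrange equation of the Yamabe functional.

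Our approach is borrowed from the foliated Donaldson theory of S. Wang \cite{w}.
Following Haefliger \cite{h}, he moves the anti-self dual equation to a transversal, where it is the standard
equation with a pseudogroup symmetry. The bubbling set is then finite and invariant, so it comes from compact leaves.
In his argument the finiteness is due to a topological energy bound, available for taut foliations.
We have no energy bound at all. Instead we observe that a bubble on a non-compact leaf would inherit a
translation symmetry from the pseudogroup, and we exclude this by a Liouville theorem. The scheme is

\vspace{2mm}
\hspace{4mm}Basic solutions on $M$ $\Leftrightarrow$ Invariant solutions on a transversal $Y$,

\hspace{4mm}Loss of compactness $\Rightarrow$ A finite orbit in $Y$ $\Leftrightarrow$ A compact leaf.
\vspace{2mm}

The main result (Theorem \ref{main}) is that {\em if $\mc F$ has no compact leaf, then every transverse
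conformal class contains a metric of constant transverse scalar curvature.}
The normalized solutions form a compact set. In the positive case we prove more (Theorem \ref{full}):
any positive basic function can be prescribed, for each $\si_k$ and for the general
concave curvature functions of \cite{ll}. This has a consequence for ordinary manifolds.
The $\si_k$-Yamabe problem is solvable for all $k$ on any closed manifold with an admissible metric
and a nowhere vanishing Killing field (Corollary \ref{grp}).

The assumption on leaves cannot simply be dropped. Viaclovsky's orbifold gives a foliation
with exactly one compact leaf and no solution (Example \ref{one}). For taut foliations with compact leaves
we show that the least leaf volume sets the threshold for existence (Theorem \ref{taut}).
That is a sufficient condition only; we do not classify the solvable cases when compact leaves are present.\\

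\nt Table of contents

Section \ref{gen}: Generalities on transversals.

Section \ref{eqn}: Transverse Yamabe equations.

Section \ref{est}: Transverse ellipticity and a priori estimates.

Section \ref{comp}: Compact leaves and compactness of the solution space.

Section \ref{vol}: Leaf volumes and taut foliations.

\section{Generalities on transversals}\label{gen}

We refer to Molino \cite{m} for Riemannian foliations and to Gilbarg-Trudinger \cite{gt} for local elliptic theory.
Throughout, $M$ is closed and connected, $\mc F$ has codimension $q\geq3$, and $g$ is a holonomy invariant
metric on the normal bundle. No orientability is assumed.

\subsection{Basic functions and linear theory}

Choose a finite foliation atlas whose charts can be slightly shrunk and slightly enlarged. It gives three
complete transversals $Y'\Subset Y\Subset Y^+$, each a finite disjoint union of open $q$-balls.
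The holonomy pseudogroup $\H$ acts on $(Y^+,g)$ by local isometries, and basic functions or
transverse tensors on $M$ are the same as $\H$-invariant ones on $Y^+$.
The symbols $\na$, $\De=\tr\na^2$, $\mr{Ric}$ and $R$ always refer to the $q$-dimensional manifold $(Y^+,g)$.

Two facts make $Y$ behave like a closed manifold. First, $\ov Y$ is covered by finitely many open sets,
each mapped into $Y'$ by an element of $\H$. So for basic functions the H\"older or Sobolev norms over $Y'$ and over $Y$ are
equivalent, and {\em interior estimates are global estimates}. We write $C^{k,\al}_\b$ for the resulting
Banach spaces, with $\al\in(0,1)$ fixed. The inclusions among them are compact in the usual range.

Second, a continuous basic function attains its extrema on $M$, hence at points of $Y'$. Thus the maximum
principle applies. Since $M$ is connected, the strong maximum principle applies too, and
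$\max u-\min u\leq C\max|\na u|$.

A basic function $\phi$ can be smoothed by the formula
\begin{equation}\label{mol}
\phi_\ep(y)=\int_{T_yY}\phi(\exp_y\xi)\,\rho_\ep(|\xi|)\,d\xi,
\end{equation}
where $\rho_\ep$ is a radial mollifier. For small $\ep$ the definitions in different charts agree, because
the transition maps are isometries. Hence $\phi_\ep$ is again basic.

Extend $g$ to a bundle-like metric on $M$, and let $\kappa_\b$ be the basic component of its mean curvature form \cite{a}.
The basic Laplacian on functions is $\De_\b u=-\De u+\langle\kappa_\b,du\rangle$.
We use the following consequence of basic Hodge theory \cite{el,pr}: {\em $\De_\b+1$ is a bijection of the space of
smooth basic functions.} (In the non-orientable case, solve on a finite cover; the solution is unique, so it descends.)

\begin{lem}\label{lin}
Let $D=-a^{ij}\na_i\na_j+b^i\na_i+c$ have basic coefficients of class $C^\al$, with $(a^{ij})$ positive definite and $c>0$.
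Then $D:C^{2,\al}_\b\to C^\al_\b$ is an isomorphism. If $Du\geq0$, then $u>0$ or $u\equiv0$.
\end{lem}

\nt{\em Proof}. The maximum principle gives the last statement and the bound $\max|u|\leq C\max|Du|$.
With the interior Schauder estimate we get $\|u\|_{2,\al}\leq C\|Du\|_\al$. This is uniform along the segment
from $D$ to $\De_\b+1$. By the method of continuity it is enough to show that $\De_\b+1$ is onto.
Given $\phi\in C^\al_\b$, the functions (\ref{mol}) are smooth, bounded in $C^\al_\b$, and converge uniformly to $\phi$.
The solutions of $(\De_\b+1)u_\ep=\phi_\ep$ are then bounded in $C^{2,\al}_\b$, and a subsequence converges to
the required solution. q.e.d.

\subsection{Leaf closures and leaf volumes}

Molino's structure theorem \cite[Chapter 5]{m} says that the closure of a leaf is a connected embedded submanifold.
Moreover there is a locally constant sheaf of transverse Killing fields which are tangent to all leaf closures and
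span their transverse tangent spaces.

\begin{lem}\label{kil}
If the leaf through $y\in Y$ is not compact, there is a vector field $X$ near $y$ such that $X(y)\neq0$ and
$Xu=0$ for every basic function $u$ of class $C^1$.
\end{lem}

\nt{\em Proof}. If the closure of the leaf had the dimension of the leaf, it would be a single leaf by connectedness, and the leaf
would be compact. So some local section $X$ of Molino's sheaf is non-zero at $y$. Continuous basic functions are constant on
leaf closures, hence along the flow of $X$. q.e.d.\\

The rest of this section is needed only in Section \ref{vol}. Let $dm$ be the measure of a bundle-like metric on $M$, and $\nu$ the
measure of $g$ on $Y$. Take a partition of unity subordinated to the atlas. As in \cite{h,w}, let $\theta(y)$ be the integral,
over the plaque through $y\in Y$, of the member of the partition belonging to that chart. Then $\theta\geq0$ is smooth with compact support in $Y$, and
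\begin{equation}\label{theta}
\int_M w\,dm=\int_Y\theta w\,\nu,\qquad \vol(\ell)=\sum_{y\in\ell\cap Y}\theta(y)
\end{equation}
for basic functions $w$ and leaves $\ell$. The second sum is finite when $\ell$ is compact.

The foliation is {\em taut} if the bundle-like metric can be chosen with minimal leaves. This condition involves only the
leafwise metric and the orthogonal complement, so it is kept when $g$ is changed. For such a metric
$\De$ agrees with the Laplacian of $M$ on basic functions, and therefore
\begin{equation}\label{green}
\int_M\big(w\De w'+\langle\na w,\na w'\rangle\big)\,dm=0
\end{equation}
for basic $w,w'$.

Let $\ell$ be a compact leaf, $y\in\ell\cap Y$, and $B$ a small ball centered at $y$. The closure $G$ of the holonomy group of $\ell$ is
a compact group of isometries of $B$ fixing $y$. The saturation of $B$ is a tube around $\ell$.
Basic functions supported in the tube correspond to $G$-invariant functions supported in $B$.

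\begin{lem}\label{tube}
If the leaves are minimal, then $\int_Mw\,dm=\vol(\ell)\int_Bw\,\nu$ for all such functions $w$.
\end{lem}

\nt{\em Proof}. For each $y'\in\ell\cap Y$ choose $h_{y'}\in\H$ taking $y$ to $y'$. Let $\Theta$ be the $G$-average of
$\sum_{y'}\theta\circ h_{y'}$ on $B$. If $B$ is small, (\ref{theta}) gives $\int_Mw\,dm=\int_B\Theta w\,\nu$ and $\Theta(y)=\vol(\ell)$.
Apply (\ref{green}) with $w\geq0$ and with $w'=\Theta$ near the support of $w$. After an integration by parts on $B$ it reads
$\int_Bw|\na\Theta|^2\nu=0$. Hence $\Theta$ is constant. q.e.d.

\section{Transverse Yamabe equations}\label{eqn}

Put
$$c_q=\frac{4(q-1)}{q-2},\qquad p^*=\frac{q+2}{q-2},\qquad L=-c_q\De+R.$$
The transverse conformal class of $g$ consists of the metrics $v^{4/(q-2)}g$, with $v$ a smooth positive basic function.
Such a metric has transverse scalar curvature $v^{-p^*}Lv$. The first result needs no assumption on the leaves.

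\begin{pro}\label{sign}
The class of $g$ contains a metric with $R>0$, or $R\equiv0$, or $R<0$, and only one of these cases occurs.
In the second case that metric is unique up to scale. In the third case the class contains exactly one metric with $R\equiv-1$.
\end{pro}

\nt{\em Proof}. For a large constant $c$, the operator $(L+c)^{-1}$ is compact and strongly positive on $C^\al_\b$, by Lemma \ref{lin}.
The Krein-Rutman theorem gives a positive basic eigenfunction, $Lv=\la_1v$. It is smooth, and the corresponding
metric has scalar curvature of the sign of $\la_1$. For any positive basic $v$ we have $Lv\geq Rv$ at a maximum
and $Lv\leq Rv$ at a minimum. So the three cases exclude each other. If $R\equiv0$, then $Lv=0$ forces $v$ to be constant.

Let $R<0$. Small constants are subsolutions and large constants are supersolutions of $Lv=-v^{p^*}$.
For large $c$ the map $v\mapsto(L+c)^{-1}(cv-v^{p^*})$ is monotone between them. Its iterates converge to a smooth solution
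by the interior estimates. Finally, if $R\equiv-1$ and $Lv=-v^{p^*}$, then $\max v\leq1\leq\min v$. q.e.d.\\

We call the class {\em positive} in the first case, which is the one that remains. It is convenient to treat it as a
member of the following family of problems, taken from \cite{ll}.

\begin{df}\label{fg}
Let $\Ga\subset\R^q$ be an open convex symmetric cone which contains the positive orthant and lies in $\Ga_1=\{\si_1>0\}$.
A {\em curvature function} on $\Ga$ is a symmetric function $f\in C^\infty(\Ga)\cap C^0(\ov\Ga)$ which is concave and homogeneous of degree one,
with $f>0$ and $\pa f/\pa\la_i>0$ in $\Ga$, and $f=0$ on $\pa\Ga$.
\end{df}

The main examples are $f=\si_k^{1/k}$ on $\Ga_k=\{\si_1>0,\dots,\si_k>0\}$. For a symmetric 2-tensor $W$, we write $W\in\Ga$ when its eigenvalues
with respect to $g$ lie in $\Ga$, and $F(W)$ for the value of $f$ on them. It is standard \cite{cns} that the tensors $W\in\Ga$ form a convex cone,
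on which $F$ is smooth and concave with $F^{ij}=\pa F/\pa W_{ij}$ positive definite. Concavity and homogeneity give
\begin{equation}\label{trace}
\mc T:=\sum_iF^{ii}\geq f(1,\dots,1)>0.
\end{equation}

\begin{lem}\label{cone}
Either $|W|\leq C\,\tr W$ for all $W\in\Ga$, or $\Ga=\Ga_1$ and $f$ is a multiple of $\si_1$.
\end{lem}

\nt{\em Proof}. If the inequality fails, $\ov\Ga$ contains a non-zero vector with $\si_1=0$. Its permutations add up to zero,
so the convex cone they generate is a linear subspace. This subspace is invariant under permutations, hence is the whole hyperplane $\si_1=0$.
Thus $\Ga=\Ga_1$. On each hyperplane $\si_1=\mr{const}>0$ the function $f$ is concave and positive, hence constant. q.e.d.\\

The transverse Schouten tensor is $A_g=\frac1{q-2}\big(\mr{Ric}-\frac R{2(q-1)}g\big)$. For a basic function $u$, the Schouten tensor of $e^{-2u}g$ is
$$W[u]=\na^2u+du\otimes du-\tfrac12|\na u|^2g+A_g.$$
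Call $u$ {\em admissible} if $W[u]\in\Ga$ everywhere, and call $g$ admissible if $A_g\in\Ga$ everywhere.
The $f$-curvature of $e^{-2u}g$ is $e^{2u}F(W[u])$. Prescribing it to be a positive basic function $\psi$ means solving
\begin{equation}\label{fy}
F(W[u])=\psi e^{-2u}.
\end{equation}
Note that $W[u]$ is unchanged when a constant is added to $u$, or when $g$ is multiplied by a constant. Also
\begin{equation}\label{uv}
Lv=2(q-1)\,v\,\tr W[u]\qquad\mbox{for } v=e^{-(q-2)u/2}.
\end{equation}
So $f=2(q-1)\si_1$ gives the scalar curvature, and then $g$ is admissible exactly when $R>0$.

\begin{ex}\label{car}
The mapping torus of a hyperbolic automorphism of $T^2$ carries the flow along an eigendirection.
It is a non-taut Riemannian flow without closed orbits, whose transverse metric is hyperbolic (Carri\`ere \cite{ca}).
Multiply it by a small round sphere, foliated by points. The product is non-taut, has no compact leaf, and has $R>0$.
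The same is true after any small basic perturbation of the transverse metric.
\end{ex}

\section{Transverse ellipticity and a priori estimates}\label{est}

We need estimates for the more general equation
\begin{equation}\label{gen1}
F(W[u])=\varphi,\qquad \varphi=e^{h+bu},\qquad |b|\leq2,
\end{equation}
where $h$ is a basic function and $b$ a constant. The test function in the next proof is due to S. Chen \cite{ch}.

\begin{pro}\label{grad}
An admissible basic solution $u\in C^4$ of (\ref{gen1}) satisfies
$$|\na u|^2+|\De u|\leq C(1+\max\varphi),$$
where $C$ depends only on $g$, $f$ and a bound for $|\na h|+|\na^2h|$.
\end{pro}

\nt{\em Proof}. Since $\tr W[u]>0$, we have everywhere
\begin{equation}\label{pos}
\De u\geq\tfrac{q-2}2|\na u|^2-C.
\end{equation}
So it is enough to bound the basic function $P=\De u+|\na u|^2$ from above.
Work in an orthonormal frame at a maximum point of $P$, and put $S=1+|\na u|^2+|\na^2u|$.
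The Ricci identities and $\na P=0$ give
\begin{equation}\label{crit}
u_{ikk}=-2u_ku_{ki}+O(|\na u|).
\end{equation}
In the same way $\na^2P\leq0$ gives
\begin{equation}\label{sec}
0\geq F^{ij}u_{ijkk}+2F^{ij}u_{ik}u_{jk}+2u_kF^{ij}u_{ijk}-C\mc TS.
\end{equation}
Differentiating (\ref{gen1}) once yields $F^{ij}W_{ijk}=\varphi_k$, where
$$W_{ijk}=u_{ijk}+u_{ik}u_j+u_iu_{jk}-u_lu_{lk}\delta_{ij}+O(1).$$
Hence
$$2u_kF^{ij}u_{ijk}\geq2u_k\varphi_k-4F^{ij}u_iu_{jk}u_k+2\mc Tu_ku_lu_{kl}-C\mc TS.$$
Differentiating twice and using concavity yields $F^{ij}W_{ijkk}\geq\De\varphi$, where
$$W_{ijkk}=u_{ijkk}+2u_{ik}u_{jk}+u_{ikk}u_j+u_iu_{jkk}-(|\na^2u|^2+u_lu_{lkk})\delta_{ij}+O(1).$$
With (\ref{crit}) this becomes
\begin{align*}
F^{ij}u_{ijkk}\geq{}&\De\varphi-2F^{ij}u_{ik}u_{jk}+4F^{ij}u_iu_{jk}u_k\\
&+\mc T|\na^2u|^2-2\mc Tu_ku_lu_{kl}-C\mc TS.
\end{align*}
Insert both inequalities in (\ref{sec}). The cubic terms and the terms $F^{ij}u_{ik}u_{jk}$ cancel, leaving
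$$\mc T|\na^2u|^2\leq C\mc TS-\De\varphi-2u_k\varphi_k\leq C(\mc T+\varphi)S.$$
By (\ref{pos}) and $q\geq3$ we have $S\leq C(1+|\na^2u|)$. In view of (\ref{trace}) it follows that $S\leq C(1+\varphi)$ at this point.
Thus $\max P\leq C(1+\max\varphi)$. q.e.d.

\begin{rem}\label{reg}
Higher derivatives are controlled by local theory. Suppose that $u$ is an admissible solution of (\ref{gen1}) on a ball, and that
$|u|+|\na u|+|\De u|$ and $\|h\|_{k,\al}$ are bounded there, with $k\geq2$. Then $\|u\|_{k+2,\al}$ is bounded on smaller balls.
Indeed, in the first case of Lemma \ref{cone}, $W[u]$ is bounded and $F(W[u])$ is bounded away from zero.
So $W[u]$ stays in a compact subset of the cone, the equation is concave and uniformly elliptic, and the Evans-Krylov and Schauder estimates apply.
In the second case the equation is semilinear, and the $L^p$ and Schauder estimates apply.
\end{rem}

At a maximum of $u$ one has $W[u]\leq A_g$, and at a minimum $W[u]\geq A_g$. So if both $g$ and $u$ are admissible, then
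\begin{equation}\label{mp}
\begin{array}{l}
F(W[u])\leq F(A_g)\;\mbox{ at a maximum of }u,\\
F(W[u])\geq F(A_g)\;\mbox{ at a minimum of }u.
\end{array}
\end{equation}

\begin{pro}\label{sol}
Let $g$ be admissible. For each $h\in C^{2,\al}_\b$ there is a unique admissible $u=T(h)\in C^{4,\al}_\b$ with
$$F(W[u])=e^{h+u}.$$
The map $T:C^{2,\al}_\b\to C^{2,\al}_\b$ is continuous and compact, and $T(h+c)=T(h)-c$ for constants $c$.
\end{pro}

\nt{\em Proof}. Let $u,u'$ be two solutions. At a maximum of $u-u'$ we have $W[u]\leq W[u']$, hence $u\leq u'$. This proves uniqueness,
and the last formula follows from it.

For $h_0=\log F(A_g)$ the solution is $u=0$. For general $h$, (\ref{mp}) gives $\max|u|\leq\max|h-h_0|$.
Proposition \ref{grad} and Remark \ref{reg} then bound $\|u\|_{4,\al}$ in terms of $\|h\|_{2,\al}$.
So the set of solvable points on the segment from $h_0$ to $h$ is closed. The linearized equation is
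$$w\mapsto F^{ij}\big(w_{ij}+2u_iw_j-u_kw_k\delta_{ij}\big)-e^{h+u}w,$$
which is an isomorphism $C^{2,\al}_\b\to C^\al_\b$ by Lemma \ref{lin}. By the implicit function theorem and local regularity, that set is also open.
Compactness of $T$ comes from the $C^{4,\al}$ bound, and continuity from compactness and uniqueness. q.e.d.

\section{Compact leaves and compactness of the solution space}\label{comp}

We first rule out bubbles with a translation symmetry. The proof uses the method of moving spheres of Li-Zhu \cite{lz} and Li-Li \cite{ll}.
The lemma could also be deduced from the Liouville theorems of \cite{ll}, but the symmetry allows a short direct argument.

\begin{lem}\label{lio}
Let $a>0$ and $-2\leq b\leq0$. On Euclidean $\R^q$, the equation $F(W[u])=ae^{bu}$ has no smooth admissible solution which is
independent of $x_q$.
\end{lem}

\nt{\em Proof}. Suppose $u$ is one. By (\ref{uv}), $v=e^{-(q-2)u/2}$ is a positive superharmonic function on $\R^{q-1}$.
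Comparison with the fundamental solution of $\R^{q-1}$ gives $v(x)\geq c(1+|x|)^{3-q}$. Set
$$U(t,\omega)=u(e^t\omega)-t,\qquad t\in\R,\;\omega\in S^{q-1}.$$
Choose $t_0$ such that $\pa_tU<0$ for $t\leq t_0$. The lower bound on $v$ says that
\begin{equation}\label{gro}
U\leq C+\beta t\;\mbox{ for }t\geq t_0,\qquad\beta=\frac{q-4}{q-2}<1.
\end{equation}
For $t\geq\tau$ consider $w_\tau(t,\omega)=U(2\tau-t,\omega)-U(t,\omega)$. If $\tau$ is bounded above, then $U(2\tau-t,\omega)\geq t-2\tau-C$, so
\begin{equation}\label{inf}
w_\tau\geq(1-\beta)t-2\tau-C\qquad\mbox{for }t\geq\max(t_0,\tau).
\end{equation}
If $\tau<t\leq t_0$, then $w_\tau>0$ by the choice of $t_0$. Hence $w_\tau\geq0$ for all sufficiently negative $\tau$.
Let $\bar\tau$ be the supremum of the numbers $\tau_1$ such that $w_\tau\geq0$ for all $\tau\leq\tau_1$.

Assume $\bar\tau<\infty$, and put $r=e^{\bar\tau}$. On the region $|x|\geq r$ we have $w:=w_{\bar\tau}=u_r-u\geq0$, where
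$$u_r(x)=u(r^2x/|x|^2)+2\log(|x|/r).$$
The metric $e^{-2u_r}dx^2$ is the pull-back of $e^{-2u}dx^2$ by the inversion in the sphere $|x|=r$.
The latter has $f$-curvature $ae^{(b+2)u}$. Therefore $u_r$ is admissible, and
$$F(W[u_r])=a\,e^{bu_r}(r/|x|)^{2(b+2)}\leq ae^{bu}=F(W[u]),$$
because $-2\leq b\leq0$ and $u_r\geq u$. Integrating the derivative of $F$ along the segment from $W[u]$ to $W[u_r]$, we obtain
$a^{ij}w_{ij}+b^iw_i\leq0$, with continuous coefficients and $(a^{ij})$ positive definite.
By (\ref{inf}), $w$ is not identically zero. The strong maximum principle and Hopf's lemma give $w>0$ for $t>\bar\tau$, and
$\pa_tU<0$ at $t=\bar\tau$.

Now let $\tau$ be slightly larger than $\bar\tau$. Then $w_\tau\geq0$ near $t=\tau$ because $\pa_tU<0$ there, for large $t$ by (\ref{inf}),
and on the remaining compact region by continuity. This contradicts the definition of $\bar\tau$.

Thus $w_\tau\geq0$ for all $\tau$. Differentiating at $t=\tau$ gives $\pa_tU\leq0$, that is, $x\cdot\na u(x)\leq1$.
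The origin can be placed at any point $z$, so $(x-z)\cdot\na u(x)\leq1$ for all $x$ and $z$. Then $u$ is constant and $W[u]=0\notin\Ga$,
a contradiction. q.e.d.\\

The next theorem is our counterpart of the convergence theorem of \cite{w}. The rescaling is the usual one of Gidas-Spruck \cite{gs}.

\begin{thm}\label{conc}
Let $g$ be admissible and $\psi$ a smooth positive basic function. Let $u_j$ be smooth admissible basic solutions of
\begin{equation}\label{fam}
F(W[u_j])=\mu_j\psi e^{b_ju_j},\qquad\mu_j>0,\quad-2\leq b_j\leq1,
\end{equation}
normalized by $\min u_j=u_j(y_j)=0$ with $y_j\in Y'$. Then $\mu_j$ is bounded away from zero, and the following hold:

{\em 1)} If $\mu_j$ is bounded, then $u_j$ is bounded in $C^{k,\al}_\b$ for every $k$.

{\em 2)} If $\mu_j\to\infty$, $y_j\to y$ and $b_j\to b$, then $b\leq0$. A subsequence of the functions
$x\mapsto u_j(\exp_{y_j}(\mu_j^{-1/2}x))$ converges smoothly on compact sets to an admissible solution of $F(W[u])=\psi(y)e^{bu}$ on $\R^q$.

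{\em 3)} In the situation of {\em 2)}, the leaf through $y$ is compact.
\end{thm}

\nt{\em Proof}. Write $\varphi_j$ for the right side of (\ref{fam}). Applying (\ref{mp}) at $y_j$ gives $\mu_j\geq c>0$.
If $b_j\geq0$, applying it at a maximum of $u_j$ gives $\mu_je^{b_j\max u_j}\leq C$, so both $\mu_j$ and $\varphi_j$ are bounded.
If $b_j<0$, then $\varphi_j\leq\mu_j\max\psi$. In either case $\varphi_j\leq C\mu_j$.
The derivatives of $h=\log(\mu_j\psi)$ do not depend on $j$, so Proposition \ref{grad} yields
\begin{equation}\label{sc}
|\na u_j|^2+|\De u_j|\leq C\mu_j.
\end{equation}

1) By (\ref{sc}) and the normalization, $u_j$ is uniformly bounded. Now use Remark \ref{reg}.

2) We have just seen that $b_j<0$ once $\mu_j$ is large. With respect to the metric $\mu_jg$, equation (\ref{fam}) becomes
$F(W[u_j])=\psi e^{b_ju_j}$, and (\ref{sc}) becomes $|\na u_j|^2+|\De u_j|\leq C$. In normal coordinates at $y_j$, taken with respect to a convergent
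sequence of $g$-orthonormal frames, these metrics converge smoothly to the Euclidean metric.
Since $u_j(y_j)=0$, Remark \ref{reg} gives uniform bounds for all derivatives on compact sets. A subsequence converges to a function $u$ with
$W[u]\in\ov\Ga$ and $F(W[u])=\psi(y)e^{bu}>0$. So $u$ is admissible.

3) Suppose the leaf is not compact, and take $X$ from Lemma \ref{kil}. Then $Xu_j=0$ for all $j$.
In the rescaled coordinates, $\mu_j^{-1/2}X$ converges on compact sets to the constant vector $X(y)\neq0$.
Hence $u$ is constant in that direction, which contradicts Lemma \ref{lio}. q.e.d.\\

We can now prove existence. As there is no functional to minimize, we use degree theory and deform the exponent.

\begin{thm}\label{full}
Let $\mc F$ be a Riemannian foliation of codimension $q\geq3$ without compact leaves, on a closed connected manifold.
Let $f$ be any curvature function, and suppose that the transverse metric $g$ is admissible.
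Then for every smooth positive basic function $\psi$ there is a smooth admissible basic function $u$ such that $e^{-2u}g$ has $f$-curvature $\psi$.
The set of all such $u$ is compact in the $C^\infty$ topology.
\end{thm}

\nt{\em Proof}. By Theorem \ref{conc} and the absence of compact leaves, the normalized solutions of (\ref{fam}) are bounded in every $C^{k,\al}_\b$,
and the constants $\mu$ lie in a compact subset of $(0,\infty)$. These bounds are uniform for $b\in[-2,1]$.

Let $\mc E=C^{2,\al}_\b/\R$ be the quotient by the constants. For $0\leq t\leq3$ define
$$\Phi_t:\mc E\to\mc E,\qquad\Phi_t[u]=[\,T(\log\psi-tu)\,].$$
By Proposition \ref{sol} this is well defined, and it is continuous and compact jointly in $(t,[u])$. The map $\Phi_0$ is constant.
If $[u]$ is a fixed point of $\Phi_t$, then $T(\log\psi-tu)=u+c$ for a constant $c$. So $u$ is admissible and
$$F(W[u])=e^c\psi e^{(1-t)u}.$$
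It is smooth by local regularity, and it solves (\ref{fam}) with $b=1-t\in[-2,1]$.
Hence all fixed points lie in one ball of $\mc E$. On a larger ball the Leray-Schauder degree of $\mr{Id}-\Phi_t$ is independent of $t$,
and it equals $1$ for $t=0$. Thus $\Phi_3$ has a fixed point. It solves $F(W[u])=e^c\psi e^{-2u}$, and $u-c/2$ solves (\ref{fy}).

If $u$ is any admissible solution of (\ref{fy}), then $u-\min u$ solves (\ref{fam}) with $b=-2$ and $\mu=e^{-2\min u}$.
The bounds above control both $\min u$ and $u-\min u$, which proves compactness. q.e.d.

\begin{thm}\label{main}
Let $\mc F$ be a Riemannian foliation of codimension $q\geq3$ without compact leaves, on a closed connected manifold.
Then every transverse conformal class contains a metric of constant transverse scalar curvature.
In a positive class the metrics with $R\equiv1$ form a non-empty compact set. In any other class the metric is unique up to scale.
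\end{thm}

\nt{\em Proof}. Proposition \ref{sign} covers the classes which are not positive. In a positive class choose $g$ with $R>0$, and apply
Theorem \ref{full} with $f=2(q-1)\si_1$ and $\psi=1$. q.e.d.\\

The proofs used only the pseudogroup, so they apply to group actions as well. For the scalar curvature and a compact group,
the existence statement below is contained in Hebey-Vaugon \cite{hv}.

\begin{cor}\label{grp}
Let $(N,g)$ be a complete connected Riemannian manifold of dimension $q\geq3$. Let $G$ be a closed group of isometries with $N/G$ compact and
with no discrete orbit. Then Theorems \ref{full} and \ref{main} hold for $G$-invariant functions on $N$.

In particular, let $N$ be closed, with a nowhere vanishing Killing field, and suppose $A_g\in\Ga_k$ for some $1\leq k\leq q$.
Then $g$ is conformal to a metric with Schouten tensor in $\Ga_k$ and $\si_k\equiv1$.
\end{cor}

\nt{\em Proof}. Take open sets $Y'\Subset Y\Subset Y^+=N$ with $GY'=N$, and let $G$ play the role of $\H$.
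The two facts at the start of Section \ref{gen} remain true. In Lemma \ref{lin}, replace $\De_\b+1$ by $1-\De$.
For a smooth invariant $\phi$, the function $\int_0^\infty e^{-t}e^{t\De}\phi\,dt$ is a smooth invariant solution of $(1-\De)u=\phi$.
Every orbit has positive dimension, so the Lie algebra of $G$ supplies the field $X$ of Lemma \ref{kil} at each point.
Nothing else about foliations was used. For the last statement, let $G$ be the closure of the flow of the Killing field. q.e.d.

\begin{ex}\label{one}
Let $Z$ be the conformal compactification of the Eguchi-Hanson metric. It is an oriented 4-orbifold with one singular point $\infty$.
The group $U(2)$ acts on it isometrically, and $\{\infty\}$ is the only finite orbit.
By Viaclovsky \cite{v2}, no orbifold metric in this conformal class has constant scalar curvature.

The oriented orthonormal frame bundle $P$ of $Z$ is a closed manifold, foliated by the $SO(4)$-orbits.
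Take a closed surface $\Sigma$ with a homomorphism $\pi_1\Sigma\to U(2)$ of dense image. Foliate
$M=(\widetilde\Sigma\times P)/\pi_1\Sigma$ by the images of the products of $\widetilde\Sigma$ with the $SO(4)$-orbits.
This is a Riemannian foliation of codimension 4, and its only compact leaf is the one over $\infty$.
Its basic functions are the $U(2)$-invariant functions on $Z$. So its transverse Yamabe problem has no solution.
\end{ex}

\section{Leaf volumes and taut foliations}\label{vol}

We now allow compact leaves, but assume that $\mc F$ is taut. Fix a bundle-like metric with minimal leaves.
By (\ref{green}), equation (\ref{yam}) is then variational. For basic functions put
$$E(v)=\int_M(c_q|\na v|^2+Rv^2)\,dm,\qquad\mc Y=\inf_{v\neq0}\frac{E(v)}{\|v\|^2_{L^{p^*+1}(M)}}.$$
The number $\mc Y$ is unchanged by transverse conformal changes, provided the leafwise metric and the orthogonal complement are kept fixed.
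Let $\La_q=q(q-1)\vol(S^q)^{2/q}$ be the Yamabe constant of the sphere, and let $V_0$ be the infimum of the volumes of the compact leaves.

\begin{thm}\label{taut}
Let $\mc F$ be taut and let the class of $g$ be positive.

{\em 1)} If $\mc Y<\La_qV_0^{2/q}$, then $\mc Y$ is attained by a smooth positive basic function, and the transverse Yamabe problem has a solution.

{\em 2)} This inequality holds if $q\geq6$ and the transverse Weyl tensor is non-zero on some compact leaf of volume $V_0$.
\end{thm}

\nt{\em Proof}. 1) We may assume $R>0$. Let $H^1_\b$ be the completion of the smooth basic functions in the norm $E^{1/2}$.
The integral norms of a basic function over $M$ and over $Y$ are equivalent. So $H^1_\b$ satisfies the Sobolev and Rellich theorems of dimension $q$.
For $1<p<p^*$ the infimum $\la_p$ of $E$ under the constraint $\int_M|v|^{p+1}dm=1$ is therefore attained, by some $v_p\geq0$.
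Moreover $\la_p\geq c>0$ and $\limsup_{p\to p^*}\la_p\leq\mc Y$.

The Euler-Lagrange equation is at first known only against basic test functions. Let $\phi_\ep$ be the mollification (\ref{mol}) of $\la_pv_p^p$,
and solve $Lw_\ep=\phi_\ep$ by Lemma \ref{lin}. Test both equations with $w_\ep-v_p$. Since $\phi_\ep\to\la_pv_p^p$ in $L^{(p+1)/p}$,
we find that $w_\ep\to v_p$ in $H^1_\b$. Hence $Lv_p=\la_pv_p^p$ holds weakly on $Y$. As $p$ is subcritical, $v_p$ is smooth and positive.

Write $v_p=m_pe^{-(q-2)u_p/2}$ with $m_p=\max v_p$. By (\ref{uv}), $u_p$ solves (\ref{fam}) with
$$f=2(q-1)\si_1,\quad\psi=1,\quad\mu_p=\la_pm_p^{p-1},\quad b_p=-\tfrac12(p-1)(q-2).$$
Let $p\to p^*$ along a sequence. If $m_p$ stays bounded, Theorem \ref{conc} gives a smooth positive limit, which attains $\mc Y$.

Otherwise we may assume $m_p\to\infty$. By Theorem \ref{conc}, the maximum points $y_p$ of $v_p$ subconverge to a point $y$ of a compact leaf $\ell$.
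The rescaled functions $v_p/m_p$ converge to a positive solution of $-c_q\De V=V^{p^*}$ on $\R^q$.
By Caffarelli-Gidas-Spruck \cite{cgs}, $V$ is a standard bubble, so $\int V^{p^*+1}=\La_q^{q/2}$.
Let $B_p$ be the ball of radius $\rho\mu_p^{-1/2}$ about $y_p$, with $\rho$ fixed. Then
$$\int_{B_p}v_p^{p+1}\nu=\la_p^{-q/2}\,m_p^{\,p+1-q(p-1)/2}\Big(\int_{|x|<\rho}V^{p^*+1}dx+o(1)\Big),$$
and the exponent of $m_p$ is non-negative. The pseudogroup carries $B_p$ to disjoint isometric balls, one near each point of $\ell\cap Y$,
and it preserves $v_p$. Thus (\ref{theta}) gives
$$1=\int_Y\theta v_p^{p+1}\nu\geq\big(\vol(\ell)-o(1)\big)\int_{B_p}v_p^{p+1}\nu.$$
Letting $p\to p^*$ and then $\rho\to\infty$, we obtain $\mc Y\geq\La_q\vol(\ell)^{2/q}\geq\La_qV_0^{2/q}$. This is contrary to the assumption.

2) Let $\ell$ be such a leaf, with $y$, $B$ and $G$ as in Lemma \ref{tube}. We use Aubin's local theorem \cite{au,lp}.
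If $q\geq6$ and the Weyl tensor is non-zero at $y$, there is a function $w\in C^\infty_c(B)$ whose ordinary Yamabe quotient on $B$ is less than $\La_q$.
It is a radial function in conformal normal coordinates times the conformal factor, and it can be chosen $G$-invariant \cite{hv}.
By Lemma \ref{tube}, the quotient on $M$ of the corresponding basic function is $\vol(\ell)^{2/q}$ times the quotient on $B$.
Hence $\mc Y<\La_qV_0^{2/q}$. q.e.d.

\begin{rem}
When all leaves are compact, the volume of a leaf is the generic leaf volume divided by the order of its holonomy group.
Part 1) then reduces to the known orbifold criterion \cite{ab,ak}. In general, the factor $\vol(\ell)$ in the energy of a bubble
is the analogue of the leaf volume in the mass formula for bubbling instantons in \cite{w}.
\end{rem}

Two cases with compact leaves are not covered here. One is that of non-taut foliations, where Theorem \ref{conc} still locates
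the concentration but there is no energy with which to exclude it. The other is that of taut foliations which fail the hypothesis of
Theorem \ref{taut}, part 2). There one expects the mass of a transverse Green function to enter, and Example \ref{one} shows that
the classical positive mass argument cannot carry over unchanged.

\end{document}
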